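\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,latexsym,theorem}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newenvironment{Proof}{\smallskip\par\noindent\textsc{Proof}\quad}%
  {\hfill$\Box$\bigskip\par}

\def\d{\delta}
\def\g{\gamma}
\def\G{\Gamma}
\def\l{\lambda}
\def\og{\omega}
\def\O{\Omega}
\def\e{\varepsilon}
\newcommand{\R}{{\mathbb R}}

\begin{document}
\title{A short proof of convergence for eikonal equations on the Sierpinski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Camilli, Capitanelli and Marchi that the solutions of the graph eikonal equations on the prefractals converge uniformly to the unique metric viscosity solution on the Sierpinski gasket. We show that a solution on the gasket, restricted to the vertices of a prefractal, already solves the graph equation up to the oscillation of the right-hand side at the scale of one cell. A maximum principle on a finite set then gives convergence and uniqueness together, with an explicit rate.
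\end{abstract}
\begin{description}
\item[{\bf MSC 2020}:] 35R02, 49L25, 28A80.
\item[{\bf Keywords}:] Sierpinski gasket, eikonal equation, metric viscosity solution, error estimate.
\end{description}

\section{Introduction}

This note concerns the Dirichlet problem
\begin{equation}\label{HJ}
|Du|=f(x)\quad\text{in } S\setminus\G,\qquad u=g\quad\text{on }\G,
\end{equation}
where $S$ is the Sierpinski gasket, $\G$ is the set of its corners and $f$ is continuous and positive.

There are two natural ways to give a meaning to \eqref{HJ}. The first is modelled on Kigami's Laplacian \cite{k}: one solves the graph eikonal equation of Manfredi, Oberman and Sviridov \cite{mos} on the vertex set $V^n$ of the $n$-th prefractal, which has mesh size $h_n=2^{-n}$, and lets $n\to\infty$. The second is the notion of metric viscosity solution of Giga, Hamamuki and Nakayasu \cite{ghn}, in which the equation is tested along curves. Camilli, Capitanelli and Marchi \cite[Theorem 5.2]{ccm} proved that the two agree: the discrete solutions $u_{h_n}$ converge uniformly to the metric viscosity solution $u$. Their proof passes through a third problem, posed on the network $S^n$ formed by the edges of the prefractal. It compares the graph and network solutions by doubling the variables, proves that the network solutions of \cite{sc} are solutions in the sense of \cite{ghn}, obtains a limit by compactness, and identifies the limit through a class of mild solutions and the comparison principle of \cite{ghn}.

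General stability theorems for varying spaces have since been proved by Makida \cite{m} and Makida and Nakayasu \cite{mn}, for the solutions of Gangbo and \'Swi\c{e}ch \cite{gs}, and by Liu and Wiranata \cite{lw}, for Monge solutions. They show that a limit of solutions on length spaces, such as networks, is again a solution. To recover the theorem of \cite{ccm} from them, one must still pass from graphs to networks, produce the limit, and invoke a comparison principle on $S$ and the equivalence of the notions of solution \cite{lsz}.

We argue in the opposite direction, and insert the solution on $S$ into the discrete equation. A curve which starts at a vertex can leave the cells around it only through a neighbouring vertex. The definition of \cite{ghn} therefore gives directly that the discrete slope of $u$ differs from $f$ by at most $\og_f(h_n)$, where $\og_f$ is the modulus of continuity of $f$. The discrete maximum principle turns this into
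\[
\max_{V^n}|u_{h_n}-u|\le\frac{\max f}{\min f}\,\og_f(h_n).
\]
This is the whole proof of convergence. It needs no intermediate problem, no convergent subsequence and no comparison principle on $S$; in fact, uniqueness for \eqref{HJ} is a consequence. We also include the short proof of existence, so that the main theorem depends on no result from the theory of viscosity solutions. The discrete compatibility condition on $g$ assumed in \cite{ccm} is not needed, and the dimension is arbitrary. The rate may be compared with the bound $C\og_f(h_n^{1/2})$ obtained in \cite[Proposition 4.4]{ccm} between the graph and network solutions.

The ingredients have clear precedents, and our contribution is to combine them on the gasket. Siconolfi and Sorrentino \cite{ss} showed that, on a finite network, the trace of a solution on the vertices solves a discrete equation. Liu and Wiranata \cite[Section 2]{lw} characterize solutions of $|Du|=1$ by difference quotients over spheres of positive radius; our Proposition \ref{consistency} is a statement of this kind, with the sphere replaced by the finitely many neighbours of a vertex. Armstrong and Smart \cite{as} proved uniqueness for the infinity Laplacian by passing to a finite difference equation. The multiplication by a constant in Proposition \ref{stability} is the device of Ishii \cite{i}, and the existence proof in Proposition \ref{existence} is the control argument of \cite{ghn}.

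Section \ref{s2} contains the geometry of the gasket and Section \ref{s3} the discrete problem. The main theorem is proved in Section \ref{s4}. In Section \ref{s5} the same argument gives the convergence of the network solutions, \cite[Theorem 5.1]{ccm}, and Section \ref{s6} records two extensions. Statement numbers in \cite{ccm} refer to its arXiv version.

\section{The Sierpinski gasket}\label{s2}

Let $\G=\{a_1,\dots,a_{D+1}\}\subset\R^D$ be the corners of a regular simplex with unit sides (in \cite{ccm}, $D=2$), and put $\psi_i(x)=(x+a_i)/2$. The gasket $S$ is the nonempty compact set with $S=\bigcup_i\psi_i(S)$. An \emph{$n$-cell} is a set $\psi(S)$ with $\psi=\psi_{i_1}\circ\dots\circ\psi_{i_n}$. Its \emph{vertices} are the points of $\psi(\G)$, and its \emph{edges} are the segments joining them, which have length $h_n=2^{-n}$. We write $V^n$ for the set of the vertices of all $n$-cells, $S^n$ for the union of their edges, and $V^n_0=V^n\setminus\G$. For a given $n$, the notation $x\sim y$ means that $x$ and $y$ are distinct vertices of one $n$-cell.

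We use the following basic features of the construction (see \cite{k}). The sets $V^n$ increase, contain $\G$ and have dense union, and each graph $(V^n,\sim)$ is connected. The $n$-cells cover $S$ and contain their edges, and \emph{two distinct $n$-cells can meet only at common vertices}.

The geodesic distance $d(x,y)$ is the infimum of the lengths of the paths in $S$ from $x$ to $y$; thus $|x-y|\le d(x,y)$. A curve in $S$ is \emph{admissible} if it is $1$-Lipschitz for $d$ or, equivalently, absolutely continuous with metric derivative at most $1$ almost everywhere.

\begin{Lemma}\label{geometry}\hfill
\begin{itemize}
\item[i)] If $x$ is a vertex of an $n$-cell containing $y$, then $d(x,y)\le h_n$.
\item[ii)] Let $\xi:[0,T]\to S$ be admissible, with $\xi(0)=x\in V^n_0$ and $\xi(T)\in\G$. Then there is $b\in[h_n,T]$ such that $\xi(b)\sim x$ and $d(x,\xi(t))\le h_n$ for all $t\in[0,b]$.
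\end{itemize}
\end{Lemma}
\begin{Proof}
i) By scaling we may take $n=0$ and $x=a_j$. Choose $i_1,i_2,\dots$ with $y\in\psi_{i_1}\circ\dots\circ\psi_{i_k}(S)$ for all $k$. The points $y_k=\psi_{i_1}\circ\dots\circ\psi_{i_k}(a_j)$ start from $y_0=x$ and tend to $y$. Since $a_j$ and $\psi_i(a_j)$ are both vertices of $\psi_j(S)$, the points $y_k$ and $y_{k+1}$ are equal or adjacent in $V^{k+1}$. Hence $d(x,y)\le\sum_{k\ge1}2^{-k}=1$.

ii) Let $K$ be the union of the $n$-cells containing $x$, and let $F$ be the union of the other $n$-cells and of the neighbours of $x$. These sets are closed and cover $S$, the points of $K\cap F$ are the neighbours of $x$, and $F$ contains $\G$ but not $x$. Let $b$ be the first time at which $\xi$ is in $F$. Then $\xi([0,b])\subset K$, so $\xi(b)\sim x$ and $b\ge|\xi(b)-x|=h_n$. The last assertion follows from i).
\end{Proof}

The union of the $n$-cells containing a point is a Euclidean neighbourhood of it in $S$. By i), therefore, $d$ induces the Euclidean topology.

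\vskip 2mm
\noindent{\bf Assumptions}: $f:S\to\R$ is continuous and positive, and $g:\G\to\R$. We set
\[
\l=\min_S f,\qquad M=\max_S f,\qquad g_0=\min_\G g,\qquad
\og_f(r)=\sup_{d(x,y)\le r}|f(x)-f(y)|.
\]
Note that $\og_f$ is at most the Euclidean modulus of continuity of $f$.

\section{The discrete problem on the prefractal}\label{s3}

For a function $v$ defined on $V^n$, put
\[
|Dv(x)|_n=\max_{y\sim x}\frac{v(x)-v(y)}{h_n}.
\]
The discrete problem of \cite{ccm} is
\begin{equation}\label{HJD}
|Dv|_n=f\quad\text{in }V^n_0,\qquad v=g\quad\text{on }\G.
\end{equation}
We begin with a quantitative comparison principle.

\begin{Proposition}\label{stability}
Let $v,w:V^n\to\R$ be equal to $g$ on $\G$ and let $\d\ge0$. Suppose that, in $V^n_0$, the slopes $|Dv|_n$ and $|Dw|_n$ are both at least $\l$ and differ by at most $\d$. Then
\[
|v-w|\le\frac{\d}{\l}\,(w-g_0)\qquad\text{in }V^n.
\]
\end{Proposition}
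\begin{Proof}
Subtracting a constant, we may assume $g_0=0$. Since $|Dw|_n>0$ in $V^n_0$, the minimum of $w$ is attained on $\G$, so $w\ge0$. Fix $\theta>1+\d/\l$; then $|Dv|_n<\theta|Dw|_n$ in $V^n_0$. At a maximum point $x$ of $v-\theta w$ we have
\[
v(x)-v(y)\ge\theta\,(w(x)-w(y))\qquad\forall y\sim x,
\]
that is, $|Dv(x)|_n\ge\theta|Dw(x)|_n$. Hence $x\in\G$, where $v-\theta w=(1-\theta)g\le0$. Thus $v\le\theta w$ in $V^n$ and, by symmetry, $w\le\theta v$. These inequalities give $|v-w|\le(\theta-1)w$, and we let $\theta\downarrow1+\d/\l$.
\end{Proof}

\begin{Proposition}\label{existenceD}
For every $g$, problem \eqref{HJD} has a unique solution $u_{h_n}$.
\end{Proposition}
\begin{Proof}
Let $u_{h_n}(x)$ be the infimum of $h_n\sum_{k<N}f(x_k)+g(x_N)$ over the chains $x=x_0\sim\dots\sim x_N$, $N\ge0$, which end at their first visit to $\G$. Then $u_{h_n}=g$ on $\G$. For $x\in V^n_0$, separating the first step gives $u_{h_n}(x)=h_nf(x)+\min_{y\sim x}u_{h_n}(y)$, which is the equation. Uniqueness is Proposition \ref{stability} with $\d=0$.
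\end{Proof}

\section{The problem on the gasket}\label{s4}

Put $\O=S\setminus\G$. For an admissible curve $\xi:\R\to S$ with $\xi(0)\in\O$, let
\[
T^+=\inf\{t>0:\xi(t)\in\G\},\qquad T^-=\sup\{t<0:\xi(t)\in\G\}.
\]
As usual, $D^+w(t)$ (resp.\ $D^-w(t)$) is the set of the values $\phi'(t)$, where $\phi$ is $C^1$ and $w-\phi$ has a local maximum (resp.\ minimum) at $t$; see \cite{bcd}. The next definition is that of \cite{ghn}; see also \cite[Definition 2.1]{lsz}.

\begin{Definition}\label{sol}
A function $u\in C(S)$ is a (metric viscosity) solution of \eqref{HJ} if $u=g$ on $\G$ and the following hold at each $x\in\O$.
\begin{itemize}
\item[i)] For every admissible $\xi:\R\to\O$ with $\xi(0)=x$, one has $|p|\le f(x)$ for all $p\in D^+(u\circ\xi)(0)$.
\item[ii)] For every $\e>0$ there are an admissible $\xi:\R\to S$, with $\xi(0)=x$ and $T^\pm$ finite, and a lower semicontinuous $w:(T^-,T^+)\to\R$, with $w(0)=u(x)$, such that for all $t\in(T^-,T^+)$
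\[
w(t)\ge u(\xi(t))-\e,\qquad |p|\ge f(\xi(t))-\e\quad\forall p\in D^-w(t).
\]
\end{itemize}
\end{Definition}

\begin{Remark}
Condition i) is local, so it applies to curves defined on any open interval. In \cite{ghn} only continuity along admissible curves is required. On $S$ this is the same as continuity, because every convergent sequence has a subsequence which is visited in order by a path of finite length ending at the limit. In \cite[Definition 5.1]{ccm} the last inequality is printed with $f(x)$; the proofs there use $f(\xi(t))$, as we do.
\end{Remark}

As in \cite{ccm}, we impose the compatibility condition
\begin{equation}\label{compat}
g(\xi(0))\le\int_0^Tf(\xi(t))\,dt+g(\xi(T))
\end{equation}
for all admissible $\xi:[0,T]\to S$ with both endpoints in $\G$.

\begin{Proposition}\label{existence}
Assume \eqref{compat}, and define
\begin{equation}\label{value}
u(x)=\inf\left\{\int_0^Tf(\g(t))\,dt+g(\g(T))\right\},
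\end{equation}
the infimum being over all $T\ge0$ and all admissible $\g:[0,T]\to S$ from $x$ to $\G$. Then $u$ solves \eqref{HJ}, is $M$-Lipschitz for $d$, and satisfies $g_0\le u\le g_0+M$.
\end{Proposition}
\begin{Proof}
The bounds follow from Lemma \ref{geometry} i) with $n=0$, and $u=g$ on $\G$ by \eqref{compat}. Concatenating curves, we get
\[
|u(\xi(t))-u(\xi(s))|\le\int_s^tf(\xi(r))\,dr\qquad(s<t)
\]
for every admissible $\xi$. This gives the Lipschitz bound. It also gives $|u(\xi(t))-u(\xi(0))|\le f(\xi(0))|t|+o(t)$, and hence condition i).

For ii), take $\g$ which realizes \eqref{value} up to $\e$, and set
\[
\xi(t)=\g(\min\{|t|,T\}),\qquad w(t)=u(x)-\int_0^{|t|}f(\xi(r))\,dr.
\]
Then $T^+=-T^-\le T$, and for $|t|\le T$
\[
u(\xi(t))\le\int_{|t|}^Tf(\g(r))\,dr+g(\g(T))\le w(t)+\e.
\]
Finally, $|w'(t)|=f(\xi(t))$ for $t\ne0$, while $D^-w(0)$ is empty because $w$ has a concave corner at $0$.
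\end{Proof}

We need two familiar facts about functions of one variable.

\begin{Lemma}\label{oneD}
Let $m>0$ and $a<0<b$.
\begin{itemize}
\item[i)] If $w$ is continuous on $[0,b]$ and $|p|\le m$ for all $p\in D^+w(t)$, $0<t<b$, then $|w(b)-w(0)|\le mb$.
\item[ii)] If $w$ is lower semicontinuous on $[a,b]$ and $|p|\ge m$ for all $p\in D^-w(t)$, $a<t<b$, then $w(0)\ge\min\{w(a)+m|a|,\,w(b)+mb\}$.
\end{itemize}
\end{Lemma}
\begin{Proof}
Let $\eta>0$. For i), take $\phi(t)=mt+\eta/(b-t)$. The function $w-\phi$ has a maximum on $[0,b)$, and it must be at $0$ since $\phi'>m$. Letting $\eta\to0$ and then $t\to b$ in $w(t)-w(0)\le\phi(t)-\phi(0)$ gives $w(b)-w(0)\le mb$. Reversing time gives the other inequality.

For ii), take $\phi(t)=-m\sqrt{t^2+\eta^2}$. Since $|\phi'|<m$, the minimum of $w-\phi$ on $[a,b]$ is at an endpoint $c$. Thus $w(0)+m\eta\ge w(c)+m|c|$, and we let $\eta\to0$.
\end{Proof}

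The next proposition is the main step. For $x\in V^n_0$, let $f_n^-(x)$ and $f_n^+(x)$ be the minimum and the maximum of $f$ on the ball $B_x=\{y\in S:d(x,y)\le h_n\}$. Both are at least $\l$, and both lie within $\og_f(h_n)$ of $f(x)$.

\begin{Proposition}\label{consistency}
Every solution $u$ of \eqref{HJ} satisfies
\begin{equation}\label{key}
f_n^-\le|Du|_n\le f_n^+\qquad\text{in }V^n_0.
\end{equation}
\end{Proposition}
\begin{Proof}
Fix $x\in V^n_0$. For $y\sim x$, the edge from $x$ to $y$ lies in $B_x$ and, except possibly for $y$, in $\O$. Parametrize it by arc length. Definition \ref{sol} i) and Lemma \ref{oneD} i) give $u(x)-u(y)\le h_nf_n^+(x)$, which is the upper bound.

For the lower bound, let $0<\e<\l$ and take $\xi$ and $w$ as in Definition \ref{sol} ii). Lemma \ref{geometry} ii), applied forward and backward in time, gives $a\in[T^-,-h_n]$ and $b\in[h_n,T^+]$ with
\[
\xi(a)\sim x,\qquad\xi(b)\sim x,\qquad\xi([a,b])\subset B_x.
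\]
Restrict $w$ to $(a,b)$ and give it the values of $u\circ\xi-\e$ at $a$ and $b$. The result is lower semicontinuous on $[a,b]$, since $w\ge u\circ\xi-\e$ and $u$ is continuous. Lemma \ref{oneD} ii) with $m=f_n^-(x)-\e$ yields
\[
u(x)=w(0)\ge\min_{y\sim x}u(y)-\e+(f_n^-(x)-\e)\,h_n.
\]
Letting $\e\to0$ gives $|Du(x)|_n\ge f_n^-(x)$.
\end{Proof}

Let $\bar u_{h_n}:S\to\R$ be the extension of $u_{h_n}$ which is affine on each $n$-cell. On $S^n$ it is the piecewise linear interpolant considered in \cite{ccm}.

\begin{Theorem}\label{main}
Assume \eqref{compat}. Then \eqref{HJ} has exactly one solution $u$, and the solutions of \eqref{HJD} converge to it uniformly. More precisely, for every $n$,
\[
\max_{V^n}|u_{h_n}-u|\le\frac{M}{\l}\,\og_f(h_n),\qquad
\max_S|\bar u_{h_n}-u|\le\frac{M}{\l}\,\og_f(h_n)+Mh_n.
\]
\end{Theorem}
\begin{Proof}
Let $u$ be any solution of \eqref{HJ}. By \eqref{key}, Proposition \ref{stability} applies to $u_{h_n}$ and $u$ with $\d=\og_f(h_n)$, and gives
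\[
|u_{h_n}-u|\le\frac{\og_f(h_n)}{\l}\,(u-g_0)\qquad\text{in }V^n.
\]
Hence $u=\lim_nu_{h_n}$ on the dense set $\bigcup_nV^n$, which proves uniqueness. So $u$ is the function of Proposition \ref{existence}, and $u-g_0\le M$ gives the first estimate.

If $y$ belongs to an $n$-cell, then $\bar u_{h_n}(y)$ is a convex combination of the values $u_{h_n}(x)$ at the vertices $x$ of that cell, and $|u(x)-u(y)|\le Mh_n$ at each of them by Lemma \ref{geometry} i). This gives the second estimate.
\end{Proof}

\begin{Remark}
Let $g=0$ and $\rho=d(\cdot,\G)$. For $f\equiv1$ the theorem gives $u_{h_n}=u=\rho$ on $V^n$, so that $\min_{y\sim x}\rho(y)=\rho(x)-h_n$ for $x\in V^n_0$. For $f=1+\rho$, formula \eqref{value} gives $u=\rho+\rho^2/2$, and substitution in \eqref{HJD} shows that $u_{h_n}=u+h_n\rho/2$. Thus the order $h_n$ cannot be improved for Lipschitz $f$.
\end{Remark}

\section{The continuous problem on the prefractal}\label{s5}

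Networks played no part in Theorem \ref{main}, but their convergence follows in the same way. We recall the definition of \cite{sc}, in the form given in \cite[Section 4]{ccm}. Edges, and paths made of two edges, are parametrized by arc length.

\begin{Definition}\label{netsol}
A function $u_n\in C(S^n)$ with $u_n=g$ on $\G$ is a network solution if
\begin{itemize}
\item[i)] it is a viscosity solution of $|u_n'|=f$ inside each edge;
\item[ii)] at each $x\in V^n_0$, it is a viscosity subsolution along the path formed by any two distinct edges at $x$;
\item[iii)] for each $x\in V^n_0$ and each edge at $x$, there is another edge at $x$ such that $u_n$ is a viscosity supersolution at $x$ along the path formed by the two.
\end{itemize}
\end{Definition}

Under \eqref{compat} there is exactly one network solution \cite{sc}. The proof below uses only the definition.

\begin{Theorem}\label{network}
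Assume \eqref{compat}. Let $u_n$ be the network solution and $u$ the solution of \eqref{HJ}. Then
\[
\max_{S^n}|u_n-u|\le\frac{2M}{\l}\,\og_f(h_n)+Mh_n.
\]
\end{Theorem}
\begin{Proof}
Fix $x\in V^n_0$. Lemma \ref{oneD} i) on each edge at $x$ gives $|Du_n(x)|_n\le f_n^+(x)$. Lemma \ref{oneD} ii), with $-a=b=h_n$, on a path given by Definition \ref{netsol} iii), gives $|Du_n(x)|_n\ge f_n^-(x)$. So both $u_n$ and $u$ satisfy \eqref{key}, and Proposition \ref{stability} with $\d=2\og_f(h_n)$ bounds $|u_n-u|$ on $V^n$ by $2M\og_f(h_n)/\l$. Both functions are $M$-Lipschitz along each edge, $u_n$ by Lemma \ref{oneD} i), and every point of an edge is within $h_n/2$ of one of its ends. The estimate follows.
\end{Proof}

Since $u$ is Lipschitz, the convergence is uniform on all of $S$ for any extension of $u_n$ whose values on each $n$-cell stay in the range of $u_n$ on the edges of that cell.

\section{Extensions}\label{s6}

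\textbf{Perturbed data: }
Suppose that $f$ is replaced in \eqref{HJD} by a function $\tilde f\ge\l$, for instance by $f+\og_f(h_n)$ as proposed in \cite{ccm}. The proof of Theorem \ref{main} is unchanged, with $\d=\og_f(h_n)+\max_{V^n}|\tilde f-f|$, and the error on $V^n$ is at most $M\d/\l$.

\medskip
\noindent\textbf{Other boundary sets: }
The boundary set may be any nonempty subset of some $V^{n_0}$, provided $n\ge n_0$. Indeed, Lemma \ref{geometry} ii) and Proposition \ref{consistency} use only that it consists of vertices of $V^n$. Since Lemma \ref{geometry} i) gives $d\le2$, we now have $u-g_0\le2M$, and Theorem \ref{main} holds with $2M/\l$ in place of $M/\l$.

\end{document}
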